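# A short proof of the structure theorem for pre-cohomology and the partial Schur multiplier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dokuchaev and Sambonet computed the pre-cohomology group $pH^2(G,A)$ of a finite group. We give a short proof from the definitions. A pre-cocycle is freely determined by its periods around the subsets of $G$ with at most three elements, and in these coordinates the coboundary map is a presentation matrix of $G/[G,G]$. The same argument gives their theorem relative to an ideal. It also applies to infinite groups, and shows that over an algebraically closed field $K$ every component of the partial Schur multiplier of every group is a direct power of $K^\times$.

## 1. Introduction

Let $G$ be a group, $G^{\rm ab}=G/[G,G]$, and let $A$ be an abelian group. For $\zeta:G\to A$ and $\sigma:G^2\to A$ put

$$\delta\zeta(g,h)=\zeta(h)-\zeta(gh)+\zeta(g),$$
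$$\delta\sigma(g,h,k)=\sigma(h,k)-\sigma(gh,k)+\sigma(g,hk)-\sigma(g,h).$$

The function $\sigma$ is a *pre-cocycle* if $\delta\sigma(g,h,k)=0$ whenever $1\in\{g,h,k,gh,hk,ghk\}$. Pre-cocycles form a group $pZ^2(G,A)$. Its quotient by the coboundaries $\delta\zeta$ is $pH^2(G,A)$.

**Theorem 1** (Dokuchaev–Sambonet [DS, §4]). *Let $G$ have finite order $n$, and let $t_k$ be its number of elements of order $k$. For every abelian group $A$,*

$$pH^2(G,A)\cong A^{m-n}\oplus (A\otimes G^{\rm ab}),\qquad m=\frac{n^2+3t_2+2t_3+5}{6}.$$

### Previous results

Dokuchaev and Novikov [DN] introduced the partial Schur multiplier, which is a union of abelian groups called components. Over an algebraically closed field $K$, Dokuchaev, Novikov and Pinedo [DNP, Theorem 5.9] showed that each component is a quotient of a direct power of $K^\times$. Computations for particular groups, for example in [LP], led to the conjecture that each component is itself such a power, for every group (see [DS, §1]).

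Dokuchaev and Sambonet proved the conjecture for finite groups, using a version of Theorem 1 relative to an ideal [DS, §5]. More recently, Dokuchaev and Jerez [DJ] described the partial factor sets of the infinite dihedral group. I know of no proof of Theorem 1 other than that of [DS], and of no earlier proof of the conjecture for all groups.

### What is new

The proof in [DS] has four stages:

1. An eight-step lemma characterizes pre-cocycles and derives seven identities for them.
2. Pre-cocycles are rebuilt by explicit formulas along the orbits of an $S_3$-action from [DN]. The verification and the orbit count are left to the reader.
3. The case $A=\mathbb Z$ is settled using pure subgroups and the isomorphism $H^2(G,\mathbb Z)\cong\operatorname{Hom}(G,\mathbb Q/\mathbb Z)$.
4. A further argument with the Smith normal form passes to general $A$.

We keep their plan of finding free coordinates and diagonalizing, but choose different coordinates. Periods are compatible with restriction and translation, so stages 1 and 2 reduce to one observation about a three-element set. The coboundary matrix then visibly presents $G^{\rm ab}$. This removes stage 3 and treats all $A$ at once.

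Section 2 is the complete proof of Theorem 1, including the count. Its only outside inputs are the Smith normal form and Burnside's orbit-counting lemma. Sections 3 and 4 recover the relative theorem and its corollary, and extend the results to infinite groups. Throughout, powers of $A$ are direct products.

## 2. Proof of Theorem 1

The group $G$ is arbitrary until Step 4.

### Step 1. Cells

Call a nonempty subset of $G$ with at most three elements a *cell*: a point, an edge or a triangle. Let $\Omega$ be the set of orbits of cells under left translation.

We use the standard homogeneous notation for cochains (see [B]). A *cocycle on a set $T$* is a function $s:T^3\to A$ such that

$$s(x,y,z)=s(p,y,z)-s(p,x,z)+s(p,x,y)\qquad(p,x,y,z\in T).\tag{1}$$

The cocycles on a nonempty set $T$ are exactly the functions

$$du(x,y,z)=u(y,z)-u(x,z)+u(x,y),\qquad u:T^2\to A.$$

Indeed, each $du$ satisfies (1), and (1) says that $s=du$ for $u=s(p,\cdot,\cdot)$.

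Identify $\sigma:G^2\to A$ with the translation-invariant function $s(x,y,z)=\sigma(x^{-1}y,y^{-1}z)$ on $G^3$. Then $\delta\sigma(g,h,k)=0$ is equation (1) at $(p,x,y,z)=(1,g,gh,ghk)$. Two of these four points coincide exactly when $1\in\{g,h,k,gh,hk,ghk\}$. Hence:

> The pre-cocycles are the invariant functions on $G^3$ that restrict to a cocycle on every cell.

Give each cell a cyclic order, in such a way that translations preserve the orders. Only triangles offer a choice. A nontrivial translation that preserves a triangle fixes no vertex, so it rotates the triangle and preserves both cyclic orders. We can therefore order one triangle in each orbit and translate. Write $x^+$ for the successor of $x$ in the cell under discussion, with $x^+=x$ in a point.

### Step 2. Periods are free coordinates

Let $s=du$ be a cocycle on a cell $T$. Its *period* around a cell $S\subseteq T$ is

$$P_s(S)=\sum_{x\in S}u(x,x^+)=\sum_{x\in S}s(p,x,x^+),\tag{2}$$

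where $p$ is any point of $S$. The sums agree because the terms $u(p,x)-u(p,x^+)$ cancel around the cycle. Thus the period is independent of $u$ and $p$, and depends only on the restriction of $s$ to $S^3$.

**Lemma.** *For every $A$-valued function $f$ on the cells contained in a cell $T$, there is exactly one cocycle on $T$ with periods $f$.*

*Proof.* For existence, choose the values $u(x,x^+)$ along the cycle of $T$ to have sum $f(T)$. If $T$ is a triangle, define $u$ on the reversed arrows by $u(x^+,x)=f(\{x,x^+\})-u(x,x^+)$. Put $u(x,x)=f(\{x\})$. Then $du$ has periods $f$.

For uniqueness, suppose all periods of $du$ vanish. Points and edges give $u(x,x)=0$ and $u(z,x)=-u(x,z)$. So $du(x,y,z)=u(x,y)+u(y,z)+u(z,x)$. This is $0$ if two arguments coincide, and is $\pm P_{du}(T)=0$ otherwise. ∎

Now let $f$ be an invariant function on all cells, and let $s_T$ be the cocycle on $T$ with periods $f$. By uniqueness, $s_T$ restricts to $s_S$ whenever $S\subseteq T$. So the $s_T$ glue to a unique function $s$ on $G^3$. Every translate of $s$ also has periods $f$, so $s$ is invariant, again by uniqueness. Conversely, the periods of a pre-cocycle are invariant by (2). Taking periods is therefore an isomorphism

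$$pZ^2(G,A)\cong A^{\Omega}.\tag{3}$$

### Step 3. The coboundary map presents $G^{\rm ab}$

Let $\mathbb Z\Omega$ be the free abelian group on $\Omega$, and $\mathbb ZG$ the free abelian group on symbols $[g]$, $g\in G$. Define

$$r:\mathbb Z\Omega\to\mathbb ZG,\qquad r(S)=\sum_{x\in S}[x^{-1}x^+].$$

The coboundary $\delta\zeta$ corresponds to $du$ with $u(x,y)=\zeta(x^{-1}y)$. Its period around $S$ is $\zeta(r(S))$, where $\zeta$ is extended linearly. By (3),

$$pH^2(G,A)\cong\operatorname{coker}\bigl(r^*:A^G\to A^\Omega\bigr),\qquad r^*\zeta=\zeta\circ r.\tag{4}$$

Consider the relations $r(S)=0$. Points give $[1]=0$, and edges give $[g^{-1}]=-[g]$. Given these, the triangle $\{1,g,gh\}$, in either cyclic order, gives $[g]+[h]=[gh]$. The point and edge relations are equivalent to the instances of this last equation in which $1,g,gh$ are not distinct. So the relations say precisely that $g\mapsto[g]$ is a homomorphism, and

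$$\operatorname{coker}r\cong G^{\rm ab}.\tag{5}$$

### Step 4. Counting and diagonalizing

Let $|G|=n$. The identity fixes all $n+\binom n2+\binom n3=(n^3+5n)/6$ cells. A cell fixed by $g\ne1$ is a union of cosets $\langle g\rangle x$, hence a single coset. So $g$ fixes $n/k$ cells if its order $k$ is $2$ or $3$, and none otherwise. Burnside's lemma gives

$$|\Omega|=\frac{n^2+5}{6}+\frac{t_2}{2}+\frac{t_3}{3}=m.$$

Put the integer matrix of $r$ in Smith normal form. By (5) its cokernel is finite, so there are $n$ nonzero diagonal entries $d_1,\dots,d_n$, and $G^{\rm ab}\cong\bigoplus_i\mathbb Z/d_i\mathbb Z$. In these bases $r^*:A^n\to A^m$ is

$$(a_1,\dots,a_n)\mapsto(d_1a_1,\dots,d_na_n,0,\dots,0).$$

By (4),

$$pH^2(G,A)\cong A^{m-n}\oplus\bigoplus_{i=1}^nA/d_iA\cong A^{m-n}\oplus(A\otimes G^{\rm ab}).\qquad∎$$

## 3. Ideals and infinite groups

Exel's semigroup $\mathcal S(G)$ [E], in the model of [KL], consists of the pairs $(R,g)$ with $R\subseteq G$ finite and $1,g\in R$. The product is $(R,g)(S,h)=(R\cup gS,gh)$. Put $\Pi(g)=(\{1,g\},g)$, and let $N_3$ be the ideal, possibly empty, of pairs with $|R|\ge4$.

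Let $I\supseteq N_3$ be a proper ideal, and put

$$D_I=\{(g,h):(\{1,g,gh\},gh)\notin I\}.$$

The groups $Z^2(G,I;A)$ and $B^2(G,I;A)$ consist of the restrictions to $D_I$ of pre-cocycles and of coboundaries. Their quotient is $H^2(G,I;A)$. This is the definition of [DS], where restriction is recorded by assigning the value $\infty$ outside $D_I$. In particular, $H^2(G,N_3;A)=pH^2(G,A)$.

Let $X_I$ be the set of translates of the sets $R$ with $(R,g)\notin I$ for some $g$. If $(R,g),(S,h)\in\mathcal S(G)$ and $aR\subseteq S$, then

$$(S,h)=(S,a)\,(R,g)\,\bigl((ag)^{-1}S,(ag)^{-1}h\bigr),$$

so $(R,g)\in I$ implies $(S,h)\in I$. It follows that $X_I$ is an invariant family of cells closed under taking nonempty subsets, and that $(R,g)\notin I$ if and only if $R\in X_I$.

Let $\Omega_I=X_I/G$, and let $r_I$ be the restriction of $r$ to $\mathbb Z\Omega_I$. Our $\Omega_I$ is in bijection with the set of the same name in [DS]. Their classes are represented by $(1,1)$, by pairs $(g,g^{-1})$, and by pairs $(g,h)$ with $g,h,gh\neq1$. These correspond to the orbits of $\{1\}$, $\{1,g\}$ and $\{1,g,gh\}$, and their $S_3$-action reorders the vertices of a triangle.

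**Theorem 2.** *Let $A$ be any abelian group.*

**(a)** ([DS, §5]) *Let $G$ be finite, $m_I=|\Omega_I|$, and $n_I=\operatorname{rk}B^2(G,I;\mathbb Z)$. Then $n_I\le m_I$, and there are positive integers $\mu_1\mid\dots\mid\mu_{n_I}$, independent of $A$, such that*

$$H^2(G,I;A)\cong A^{m_I-n_I}\oplus\bigoplus_{i=1}^{n_I}A/\mu_iA\cong A\otimes H^2(G,I;\mathbb Z).$$

**(b)** *Let $G$ be arbitrary, and let the cardinal $\rho_I$ be the rank of $\ker r_I$. Then*

$$H^2(G,I;A)\cong A^{\rho_I}\oplus\operatorname{Ext}^1_{\mathbb Z}(\operatorname{coker}r_I,A).$$

*In particular, $H^2(G,I;A)\cong A^{\rho_I}$ if $A$ is divisible.*

**(c)** *If $G$ is infinite, then $pH^2(G,A)\cong A^{|G|}\oplus\operatorname{Ext}^1_{\mathbb Z}(G^{\rm ab},A)$.*

*Proof.* A pre-cocycle vanishes on $D_I$ exactly when its homogeneous form vanishes on $T^3$ for every $T\in X_I$. By the Lemma, this means that its periods vanish on $X_I$. So (3) gives $Z^2(G,I;A)\cong A^{\Omega_I}$, with $B^2(G,I;A)$ corresponding to the image of $r_I^*$. Hence

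$$H^2(G,I;A)\cong\operatorname{coker}\bigl(r_I^*:A^G\to A^{\Omega_I}\bigr).$$

(a) The matrix of $r_I$ has rank $n_I$. Let the $\mu_i$ be the nonzero entries of its Smith normal form, and read off the cokernel as in Step 4.

(b) We use the splitting familiar from the universal coefficient theorem. Subgroups of free abelian groups are free, so $F=\ker r_I$ and $L=\operatorname{im}r_I$ are free, and $\mathbb Z\Omega_I\cong F\oplus L$. Under this splitting $r_I^*$ becomes

$$\operatorname{Hom}(\mathbb ZG,A)\to\operatorname{Hom}(F,A)\oplus\operatorname{Hom}(L,A),\qquad\zeta\mapsto(0,\zeta|_L).$$

The first summand is $A^{\rho_I}$. The cokernel of $\zeta\mapsto\zeta|_L$ is $\operatorname{Ext}^1_{\mathbb Z}(\mathbb ZG/L,A)$ by definition. It vanishes for divisible $A$, since divisible groups are injective.

(c) By (b) and (5), it suffices to show that $F=\ker r$ has rank $|G|$. Its rank is at most $|\Omega|\le|G|$. Suppose it is smaller than $|G|$. Then $F\subseteq\mathbb Z\Omega_0$ for some $\Omega_0\subseteq\Omega$ with $|\Omega_0|<|G|$. We may assume that $\Omega_0$ contains the orbit of a triangle $T$.

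Let $W$ be the set of all $x^{-1}y$, where $x,y$ lie in a common cell whose orbit is in $\Omega_0$. Then $1\in W$ and $|W|\le9|\Omega_0|<|G|$. Choose $g\notin TW$. The tetrahedron $T\cup\{g\}$ has three faces $T_1,T_2,T_3$ containing $g$, and their orbits lie outside $\Omega_0$.

Modulo the images of edges, reversing the cyclic order of a triangle $S$ negates $r(S)$. When the four faces are oriented coherently, each edge is traversed once in each direction. So $F$ contains an element

$$\pm T\pm T_1\pm T_2\pm T_3+(\text{a combination of edges}).$$

Three signs cannot sum to zero, so this element is not in $\mathbb Z\Omega_0$, even if some $T_i$ share an orbit. This is a contradiction. ∎

## 4. The partial Schur multiplier

We recall the definitions of [DN]. Let $K$ be a field. A *$K$-cancellative monoid* is a monoid $M$ with zero, with an action of $K^\times$ that is free on $M\setminus\{0\}$ and satisfies $\lambda(ab)=(\lambda a)b=a(\lambda b)$.

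A *partial projective representation* is a map $\Gamma:G\to M$ whose composite with $M\to M/K^\times$ is a partial homomorphism. Equivalently [E], this composite is $\psi\circ\Pi$ for a semigroup homomorphism $\psi:\mathcal S(G)\to M/K^\times$. We exclude $\Gamma=0$, which contributes only a trivial group.

The *factor set* of $\Gamma$ [DN, Theorem 3] is the unique $K^\times$-valued function $\sigma$ on $D=\{(g,h):\Gamma(g)\Gamma(h)\ne0\}$ satisfying

$$\begin{aligned}\Gamma(g^{-1})\Gamma(g)\Gamma(h)&=\sigma(g,h)\,\Gamma(g^{-1})\Gamma(gh),\\ \Gamma(g)\Gamma(h)\Gamma(h^{-1})&=\sigma(g,h)\,\Gamma(gh)\Gamma(h^{-1}).\end{aligned}\tag{6}$$

A *component* of the partial Schur multiplier consists of all factor sets with a given domain $D$, modulo restrictions of coboundaries.

**Corollary 3.** *For every group $G$ and every algebraically closed field $K$, each component of the partial Schur multiplier is a direct product of copies of $K^\times$. The number of copies is finite if $G$ is finite.*

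*Proof.* Since $K^\times$ is divisible, Theorem 2(b) reduces the claim to identifying each component with a group $H^2(G,I;K^\times)$. This identification is due to [DS, §3]. For completeness we prove it, following their argument.

Let $\Gamma$ have factor set $\sigma$ with domain $D$, and put $I=\psi^{-1}(0)\cup N_3$. Then $D=D_I$. Note that $D_I$ determines $X_I$, and hence $I$.

Suppose $\{1,g,gh,ghk\}\in X_I$. The product

$$\Gamma(g^{-1})\Gamma(g)\Gamma(h)\Gamma(k)\Gamma(k^{-1})$$

is nonzero, because the corresponding element of $\mathcal S(G)$ has first coordinate $g^{-1}\{1,g,gh,ghk\}$. Applying (6) in the two possible orders expresses it as a multiple of $\Gamma(g^{-1})\Gamma(ghk)\Gamma(k^{-1})$ in two ways. Cancellation gives

$$\sigma(g,h)\sigma(gh,k)=\sigma(h,k)\sigma(g,hk).$$

Thus the homogeneous form of $\sigma$ is a cocycle on every cell of $X_I$. Extend its periods by $1$ to all other cells. By (3) and the Lemma, the resulting pre-cocycle restricts to $\sigma$ on $D_I$.

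Conversely, let $\sigma$ be a pre-cocycle. On $M=\{0\}\cup\bigl(K^\times\times(\mathcal S(G)\setminus I)\bigr)$ define

$$(\lambda,R,g)(\mu,S,h)=(\lambda\mu\,\sigma(g,h),\,R\cup gS,\,gh),$$

where a triple whose last two coordinates lie in $I$ is read as $0$. In a nonzero product of three elements with last coordinates $g,h,k$, the set $\{1,g,gh,ghk\}$ has at most three elements. So the pre-cocycle condition gives associativity. Applied to $(g,1,1)$ and $(1,1,g)$, it also gives $\sigma(g,1)=\sigma(1,1)=\sigma(1,g)$, so $(\sigma(1,1)^{-1},\{1\},1)$ is an identity.

Hence $M$ is a $K$-cancellative monoid, and $\Gamma(g)=(1,\{1,g\},g)$ is a partial projective representation. We have $\Gamma(g)\Gamma(h)=(\sigma(g,h),\{1,g,gh\},gh)$, which is nonzero exactly on $D_I$. Multiplying by $\Gamma(g^{-1})$ on the left, or by $\Gamma(h^{-1})$ on the right, gives (6). So the factor sets with domain $D_I$ are exactly the elements of $Z^2(G,I;K^\times)$. ∎
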